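# The exact rate of Brownian approximation for the coin-turning walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the coin-turning walk with turning probabilities $p_n$, and let $\sigma_n^2=\operatorname{Var}S_n$. Engländer, Volkov and Wang proved weak invariance principles for $S$ under regularity assumptions on $(p_n)$. We study how closely $S_n$ can follow a Brownian motion $B(\sigma_n^2)$ almost surely.

For every sequence with $p_n\le1/2$ and every $x_n\uparrow\infty$, we give a necessary and sufficient condition for an error $O(x_n)$ to be attainable. The best error is $n^\gamma\log n$ for $p_n=cn^{-\gamma}$ with $0<\gamma<1$, and $(\log n)^{3/2}$ in a simple random environment. For $p_n=c/n$ the walk can be kept within a bounded distance of the zigzag process.

For arbitrary $p_n\in[0,1]$ we find the best error up to a logarithmic factor. It follows that the invariance principle holds exactly when $\sigma_n\to\infty$ and $\sigma_{n+1}-\sigma_n\to0$.

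## 1. Introduction

The coin-turning process of [EV] is defined as follows. Fix $p_2,p_3,\dots\in[0,1]$, and put $p_1=1/2$, $q_n=1-p_n$ and $\lambda_n=1-2p_n$. Let $Y_1,w_2,w_3,\dots$ be independent signs, where $Y_1$ is fair and $\mathbb P(w_n=-1)=p_n$. Set $Y_n=w_nY_{n-1}$. Then
$$e_{i,j}=e_{j,i}:=\mathbb E(Y_iY_j)=\lambda_{i+1}\cdots\lambda_j,\qquad i\le j .$$

**Definition 1 (Coin-turning walk).** The walk is $S_n=Y_1+\dots+Y_n$, with $S_0=0$ and $\sigma_n^2=\operatorname{Var}S_n$. It *obeys the invariance principle* if, for some deterministic times $0=t_0<t_1<\dots\to\infty$, the polygonal line with $\hat S(t_n)=S_n$ has the following property: $\hat S(T\,\cdot)/\sqrt T$ converges in law to standard Brownian motion as $T\to\infty$.

We are mainly interested in the almost sure version of this property.

**Definition 2 (Rates).** A *rate* is a non-decreasing sequence $x_n\ge1$ tending to infinity. It is *attainable* if $S$ can be coupled with a standard Brownian motion $B$ so that almost surely
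$$S_n-B(\sigma_n^2)=O(x_n).\tag{1}$$
It is *optimal* if, in addition, no coupling gives $o(x_n)$ almost surely.

For a finite interval $I$ of positive integers we write
$$S(I)=\sum_{k\in I}Y_k,\qquad V(I)=\operatorname{Var}S(I),\qquad \Lambda_I(\theta)=\log\mathbb Ee^{\theta S(I)}.$$
The letters $C$ and $\alpha$ denote large and small positive constants, which may change from line to line.

## 2. Review of relevant literature

### 2.1. Some results from [EVW]

The *zigzag process* with parameter $c$ starts at $0$ and has slope $\pm1$. The slope changes at the points of a Poisson process of intensity $c\,dt/t$, and the slope at time $1$ is an independent fair sign.

**Theorem A** (Engländer, Volkov and Wang). *After a deterministic time change, the rescaled walk converges in law to Brownian motion in each of the following cases.*

1. *(Heating.) $q_n\to0$ and $\sum q_{2k}=\sum q_{2k+1}=\infty$. Moreover, $q_m\le Cq_n$ for all large $n$ of one parity and all $m>n$ of the other.*
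2. *(Subcritical cooling.) $p_n\downarrow0$ and $np_n\uparrow\infty$.*
3. *(Neither.) $0<\liminf p_n\le\limsup p_n<1$.*

*If $p_n=c/n$ for large $n$, then $S_{nt}/n$ converges in law to the zigzag process.*

No rate of approximation is given there. Cooling chains with more states are studied in [BC]. Sufficient conditions for the central limit theorem for inhomogeneous chains are given in [SV, Pe].

### 2.2. Strong approximation

Komlós, Major and Tusnády [KMT] obtained the rate $\log n$ for i.i.d. sums with exponential moments. Sakhanenko [Sa] treated non-identical independent summands, and Merlevède and Rio [MR] treated geometrically ergodic homogeneous chains. For uniformly contracting inhomogeneous chains, Hafouta [Ha] obtained the rate $\sigma_n^{1/2+\varepsilon}$. Uniform contraction fails in both the heating and the cooling regime.

We use several ideas from this literature. The dyadic construction is that of [KMT], and Götze and Zaitsev [GZ] showed that it improves for smooth, nearly Gaussian summands. Lower bounds from increments over short windows go back to Bártfai [Ba] and to Erdős and Rényi [ER]. The link between metric entropy and Gaussian ball probabilities is developed in [KL].

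## 3. Our main results

### 3.1. Cooling regime

Assume that $p_n\le1/2$ for all $n$. Every cooling sequence has this property once finitely many terms are changed, and such a change moves a suitably coupled walk by a bounded amount.

The defect of $S(I)$ relative to a Gaussian variable is
$$R_I(\theta)=\tfrac12\theta^2V(I)-\Lambda_I(\theta).$$
By Lemma 1 below, $R_I(\theta)/\theta$ increases from $0$ to $\infty$ on $(0,\infty)$. For $a>0$ define
$$h(I,a)=\theta^2V(I),\qquad\text{where }\theta>0\text{ solves }R_I(\theta)=a\theta .$$
Informally, $e^{-h/2}$ is the probability level at which the quantiles of $S(I)$ fall behind the Gaussian ones by $a$.

Given a rate, put $x_I=x_{\max I}$, and call $I$ a *window* if $V(I)\le x_I^2$.

**Theorem 1 (All attainable rates).** *Let $p_n\le1/2$ for all $n$, and let $(x_n)$ be any rate. The following are equivalent.*

*(i) The rate is attainable.*

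*(ii) Under some coupling, (1) holds with positive probability.*

*(iii) There is $K<\infty$ such that, for every sequence of pairwise disjoint windows $I_j$,*
$$\sum_j\exp\big(-h(I_j,Kx_{I_j})\big)<\infty .$$

Thus a mismatch in the tails of single increments is the only obstruction to approximating the whole path. No regularity or mixing is assumed. For monotone sequences the condition becomes an explicit series test.

**Corollary 1 (Monotone sequences).** *Let $p_n\le1/2$ be non-increasing. A rate with $x_n=O(n)$ and $x_{2n}=O(x_n)$ is attainable if and only if*
$$\sum_n x_n^{-1}e^{-Kp_nx_n}<\infty\quad\text{for some }K<\infty.$$

In the critical case the natural approximant is the zigzag process.

**Theorem 2 (Critical case).** *If $p_n=c/n$ for large $n$, then $S$ can be coupled with the zigzag process $X$ so that $\sup_n|S_n-X_n|<\infty$ almost surely.*

### 3.2. Arbitrary sequences

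Put $b_n=\mathbb E(S_nY_n)$ and $L_n=\max_{k\le n}|b_k|$. Then
$$b_1=1,\qquad b_n=1+\lambda_nb_{n-1},\qquad \sigma_n^2-\sigma_{n-1}^2=2b_n-1.\tag{2}$$

**Theorem 3.** *Let $p_n\in[0,1]$ be arbitrary.*

*(a) For each $n$ there is a coupling such that, with absolute constants and for all $x>0$,*
$$\mathbb P\Big(\max_{k\le n}|S_k-B(\sigma_k^2)|>x\Big)\le C\big(1+\sigma_n^2/L_n^2\big)e^{-\alpha x/L_n}.$$
*Conversely, under any coupling with a centered Gaussian vector $(G_k)$, we have $\max_{k\le n}|S_k-G_k|\ge L_n/20$ with probability at least $1/4$.*

*(b) If $\sigma_n$ is unbounded, the rate $L_n\log(2+\max_{k\le n}\sigma_k)$ is attainable. Every attainable rate satisfies $L_n=O(x_n)$.*

*(c) The invariance principle holds if and only if $\sigma_n\to\infty$ and $\sigma_{n+1}-\sigma_n\to0$. Any strictly increasing $t_n\sim\sigma_n^2$ may then be used.*

### 3.3. Heating regime, and neither heating nor cooling

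**Theorem 4.** *Assume that $\liminf p_n>0$.*

*(a) The invariance principle holds if and only if $\sigma_n$ is unbounded. In that case some coupling gives $S_n-B(\sigma_n^2)=O(\log\sigma_n)$ almost surely. If $p_n\ge1/2$ for large $n$, then $\sigma_n$ is unbounded if and only if $\sum q_{2k}=\sum q_{2k+1}=\infty$.*

*(b) In cases 1 and 3 of Theorem A, no coupling gives $o(\log\sigma_n)$ almost surely.*

In particular, the domination hypothesis in case 1 is not needed for the invariance principle.

## 4. Examples and open problems

Suppose that the error is $o(x_n)$ almost surely. By Egorov's theorem, with positive probability it is at most $\delta_nx_n$ for all $n$, for some deterministic $\delta_n\downarrow0$. By Theorem 1, the rate $x_n'=\max(\sqrt{x_n},\max_{k\le n}\delta_kx_k)=o(x_n)$ is then attainable. It also inherits the hypotheses of Corollary 1 from $(x_n)$. So our criteria decide optimality.

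**Example 1 (Subcritical cooling).** For $p_n=cn^{-\gamma}$ with $0<\gamma<1$, Corollary 1 shows that $n^\gamma\log n$ is optimal.

For $p_n=(\log\log n)^\beta/n$ with $\beta\ge1$, the optimal rate is $n(\log\log n)^{1-\beta}$. Here (2) gives $b_n\asymp1/p_n$ and $\sigma_n^2\asymp n/p_n$. Hence a Strassen-type approximation, with error $o(\sigma_n\sqrt{\log\log\sigma_n})$, holds for $\beta>1$ and fails for $\beta=1$. The weak invariance principle holds in both cases.

**Example 2 (Random temporal environment).** Let the $p_n$ be i.i.d. and uniform on $\{0,1/2\}$. Given the environment, $S$ consists of straight flights with independent fair signs. Their lengths $d_i$ form an i.i.d. geometric sample. Sakhanenko's inequality gives the rate $(\log n)^2$. We show that, for almost every environment, the optimal rate is $x_n=(\log n)^{3/2}$.

A window ending at $n$ meets at most $(\log n)^3$ flights. By Chernoff's bound and Borel–Cantelli, for large $n$ those longer than $\sqrt{\log n}$ have total length at most $8\log n$. A flight, or part of one, of length $d$ contributes at most $\min(\theta^2d^2,\theta^3d^3)$ to $R_I(\theta)$. Therefore $h=h(I,a)$ satisfies
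$$a\le h\sqrt{\log n}+8\sqrt h\log n .$$
For large $K$ this gives $h(I,Kx_n)\ge2\log n$, so (iii) holds.

Conversely, let $\log n\le x_n'=o(x_n)$. For large $i$, the interval $(2^i,2^{i+1}]$ contains $2^{i/2}$ disjoint straight stretches of length $\lfloor i/3\rfloor$. By (11) below, each has $h(I,Kx'_I)=o(i)$. So (iii) fails for $(x_n')$.

**Problem 1.** Find a necessary and sufficient condition for attainability when $p_n>1/2$ is allowed. In that generality we have only Theorem 3(b), which leaves a logarithmic gap.

**Problem 2.** How does Theorem 1 change if $\sigma_n^2$ may be replaced by an arbitrary deterministic clock?

## 5. Proofs

We begin with three preparatory subsections, in which $p_n\le1/2$. The quoted results (F1)–(F5) are stated in the Appendix. Couplings are combined using regular conditional distributions and independent auxiliary randomness.

### 5.1. Preparation I: The walk as an Ising chain

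Mark each site $k$ independently with probability $2p_k$. Each mark starts a *flight*, which ends just before the next mark. Giving the flights independent fair signs produces $(Y_k)$. The probability that $(i,j]$ has no mark is $e_{i,j}$.

We call the $Y_k$ *spins*. Applying a *field* $(\theta_k)$ means reweighting their law by $\exp\sum\theta_kY_k$. Prescribing a spin is a limiting case of this.

**Lemma 1.** *Let $I=(m,n]$ and $L\ge\max_{k\in I}\sum_{j\in I}e_{j,k}$.*

*(a) In any field, $0\le\operatorname{Cov}(Y_i,Y_j)\le e_{i,j}\operatorname{Var}Y_i$. Changing the field outside $I$ and at its two end sites changes $\mathbb ES(I)$ by at most $4L$.*

*(b) Start the chain with $\mathbb EY_m=\mu$, and let $z\in\mathbb C$ satisfy $|z|\le1/(100L)$. Then $\mathbb Ee^{zS(I)}\ne0$ and*
$$\Big|\frac{\mathbb E[Y_ne^{zS(I)}]}{\mathbb Ee^{zS(I)}}-e_{m,n}\mu\Big|\le\frac1{10}.$$
*The same holds with time reversed.*

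*(c) For the symmetric chain, $e^{\Lambda_I(z)}=\prod_j(1+\beta_jz^2)$, where $0<\beta_j\le(100L)^2$ and $\sum\beta_j=V(I)/2$. On $(0,\infty)$, the function $R_I(\theta)/\theta^2$ increases and $R_I(\theta)/\theta^4$ decreases. In particular, $0\le R_I'(\theta)\le4R_I(\theta)/\theta$.*

*Proof.* (a) This comparison is known on trees; see [BKMP]. In a field the spins form a Markov chain whose transition probabilities are proportional to $(1+\lambda_kyy')(1+\gamma_ky')$, for some $|\gamma_k|<1$. So $\mathbb E(Y_k\mid Y_{k-1})$ is affine, with slope $\lambda_k(1-\gamma_k^2)/(1-\lambda_k^2\gamma_k^2)\in[0,\lambda_k]$. Multiplying the slopes, in either direction of time, gives the first claim.

The outside field acts on $I$ as an extra field at the two end sites. When the field at an end site $i$ varies, the derivative of $\mathbb ES(I)$ is $\operatorname{Cov}(S(I),Y_i)$. This lies between $0$ and $L$ times the derivative of $\mathbb EY_i$. So each end contributes at most $2L$.

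(b) Let $Z_k=\mathbb Ee^{zS((m,k])}$ and $\mu_k=\mathbb E[Y_ke^{zS((m,k])}]/Z_k$. Then
$$Z_k=Z_{k-1}(1+\lambda_k\mu_{k-1}\tanh z)\cosh z,\qquad \mu_k=\frac{\lambda_k\mu_{k-1}+\tanh z}{1+\lambda_k\mu_{k-1}\tanh z}.$$
If $|\mu_{k-1}|\le2$, then $|\mu_k-\lambda_k\mu_{k-1}|\le6|z|$. By induction, $Z_k\neq0$ and $|\mu_k-e_{m,k}\mu|\le6|z|\sum_{m<j\le k}e_{j,k}\le1/10$.

(c) The function $\mathbb Ee^{zS(I)}$ is even, entire and of exponential type. The product formula follows from (F2) and Hadamard's theorem, as in [Ne]. Part (b) bounds $\beta_j$. Finally, $R_I(\theta)=\sum\psi(\beta_j\theta^2)$ with $\psi(u)=u-\log(1+u)$. Here $\psi(u)/u$ increases and $\psi(u)/u^2$ decreases. ∎

### 5.2. Preparation II: Coupling through tube probabilities

Fix times $0=t_0<\dots<t_n=T$. A *path* is a polygonal function with these nodes that starts at $0$. Put $\langle f,g\rangle=\int f'g'$ and $\|f\|^2=\langle f,f\rangle$. The norm dual to the supremum norm is
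$$\|g\|_*=\sum_{k=1}^n|g_k'-g_{k+1}'|,$$
where $g_k'$ is the $k$th slope and $g'_{n+1}=0$. Let $A^D$ denote the open $D$-neighborhood of $A$ in the supremum norm.

**Definition 3.** Let $\rho_*\ge2$. A law $\mu$ on paths is *$(D,\rho_*)$-Brownian* if the following hold for $1\le\rho\le\rho_*$:

- (U) if $\mu(A)\ge e^{-\rho^2/2}$, then $A^D$ contains a path $f$ with $\|f\|\le\rho$;
- (L) if $\|f\|\le\rho$, then $\mu(\{f\}^D)\ge e^{-\rho^2/2}$.

We use the same definition on the space of *pinned* paths, those with $f(T)=0$.

**Remark 1 (Slack).** It is enough to prove (U) with the conclusion $\|f\|\le\rho+s$, and (L) with the lower bound $e^{-(\rho+s)^2/2}$. This only increases $D$ by $C(1+s)\sqrt T$. Indeed, $\|f\|_\infty\le\sqrt T\|f\|$, so scaling $f$ down to reduce its norm by $s$ moves it by at most $s\sqrt T$. This gives (U), and also (L) for $\rho\ge s+1$. For smaller $\rho$, use (U) with $\rho=2$: it shows that the ball of radius $D+2\sqrt T$ about $0$ has mass at least $1-e^{-2}$.

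**Lemma 2.** *Two $(D,\rho_*)$-Brownian laws can be coupled within distance $2D$, except with probability $\varepsilon=e^{-\rho_*^2/2}$.*

*Proof.* Call the laws $\mu$ and $\nu$. By (F3), it suffices to show that $\mu(A)\le\nu(A^{2D})+\varepsilon$. If $\mu(A)\le e^{-1/2}$, this follows from (U) for $\mu$ and (L) for $\nu$.

Otherwise the same properties give $\nu(A^{2D})\ge e^{-1/2}$. So the complement $F$ of $A^{2D}$ has $\nu(F)\le e^{-1/2}$. The first case, with the laws exchanged, gives $\nu(F)\le\mu(F^{2D})+\varepsilon\le1-\mu(A)+\varepsilon$. ∎

**Lemma 3.** *Let $X$ be a random path for which $\Psi(g)=\log\mathbb Ee^{\langle g,X\rangle}$ is finite, with Hessian everywhere at most $\|\cdot\|^2$. Suppose that*
$$\big|\Psi(g)-\tfrac12\|g\|^2\big|\le r\|g\|_*\qquad\text{for }\|g\|\le4\rho_* .\tag{3}$$
*Then the law of $X$ is $(C(r+\sqrt T),\rho_*)$-Brownian, where $C$ is absolute.*

*Proof.* *Tightness.* Let $X^0$ be a random path with $\mathbb Ee^{\langle g,X^0\rangle}\le e^{\|g\|^2/2}$ for all $g$. Expand it in the Schauder basis of $[0,T]$. Level $j\ge0$ of this basis has at most $2^j$ functions, with disjoint supports and heights at most $2^{-j/2}\sqrt T$.

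For any finite set $F$ of coefficients $z$, integrating against independent normal variables gives $\mathbb E\exp(\sum_Fz^2/4)\le2^{|F|/2}$. Let $W$ be the sum of those $z^2$ that exceed $16(j+1)$, where $j$ is the level of $z$. Summing over the possible sets $F$, we get
$$\mathbb Ee^{W/8}\le\prod_j\big(1+\sqrt2e^{-2(j+1)}\big)^{2^j}\le2 .$$
The other terms of the expansion add up to at most $C\sqrt T$ in supremum norm. Sampling at the nodes does not increase $\|\cdot\|$. Hence, for $\rho\ge1$,
$$\mathbb P\big(X^0\notin\{\|f\|\le4\rho\}^{C\sqrt T}\big)\le\tfrac12e^{-\rho^2/2}.\tag{4}$$

*Property (U).* Letting $g\to0$ in (3) gives $\|\mathbb EX\|_\infty\le r$. Suppose that $\mathbb P(X\in A)\ge e^{-\rho^2/2}$. By (4) and (F4), there is a closed supremum-norm ball $U$, of radius $r+C\sqrt T$ and with center of norm at most $4\rho$, such that
$$\mathbb P(X\in A\cap U)\ge e^{-\rho^2/2-C\rho}.$$
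Enlarge the radius by $r$, and let $g$ minimize $\|\cdot\|$ on the enlarged ball. Then $\langle g,\cdot\rangle\ge\|g\|^2$ on that ball, so $\langle g,\cdot\rangle\ge\|g\|^2+r\|g\|_*$ on $U$. Markov's inequality and (3) give $\mathbb P(X\in U)\le e^{-\|g\|^2/2}$. Thus $\|g\|\le\rho+C$.

*Property (L).* Given $\|f\|\le\rho$, let $g$ maximize
$$\Phi(g)=\langle g,f\rangle-\Psi(g)-r\|g\|_*$$
over $\|g\|\le4\rho_*$. By (3), $0\le\Phi(g)\le\langle g,f\rangle-\|g\|^2/2\le\rho^2/2$. So $\|g\|\le2\rho$, and the maximum is interior.

Let $\mathbb P_g$ be the law tilted by $e^{\langle g,X\rangle}$, and let $m=\mathbb E_gX$. The first-order conditions are $\|f-m\|_\infty\le r$ and $\langle g,f-m\rangle=r\|g\|_*$.

By the Hessian bound, (4) applies to $X-m$ under $\mathbb P_g$. Together with Chebyshev's inequality, it gives an event of $\mathbb P_g$-probability at least $1/4$ on which $\|X-m\|_\infty\le C\sqrt T$ and $\langle g,X-m\rangle\le4\rho$. On this event $d\mathbb P/d\mathbb P_g\ge e^{-\Phi(g)-4\rho}$. Remark 1 completes the proof. ∎

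Brownian motion sampled at the nodes satisfies the hypotheses of Lemma 3 with $r=0$.

### 5.3. Preparation III: A finite stretch of the walk

**Proposition 1.** *For each $K\ge1$ there is $C$ with the following property. Let $x\ge1$, $h\ge C$ and $\sigma_n^2\le x^2e^{2h}$. Suppose that, for all intervals $I\subset[1,n]$ and all $\theta>0$,*
$$R_I(\theta)\le Kx\theta\qquad\text{whenever }V(I)\le x^2\text{ and }\theta^2V(I)\le h.\tag{5}$$
*Put $\chi_k=\sum_{j\le n}e_{j,k}$ and $L=\max_{k\le n}\chi_k$. Then:*

*(a) $L\le Cx/\sqrt h$, and $e_{i,j}\le e^{-h}$ whenever $i+Cx\le j\le n$;*

*(b) under some coupling, $\mathbb P(\max_{k\le n}|S_k-B(\sigma_k^2)|>Cx)\le Ce^{-h}$.*

We use a dyadic construction at variances above $x^2$, and Lemma 2 below that scale. Constants depend only on $K$, and $h$ is taken large.

**Step 1: Local scales.** Take $\theta=\sqrt{h/V(I)}$ in (5) and use $\Lambda_I(\theta)\le\theta|I|$. This gives
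$$V(I)\le Cx^2/h\qquad\text{if }|I|\le x.\tag{6}$$

Call $[i,j]$ *rigid* if $e_{i,j}\ge1/2$. A rigid interval has $V(I)\ge|I|^2/2$. Applying (6) to its subintervals shows that its length is at most $Cx/\sqrt h$. On either side of $k$, the sites $j$ with $2^{-i-1}<e_{j,k}\le2^{-i}$ form a rigid interval. Summing over $i$ gives $L\le Cx/\sqrt h$.

Introduce the clock $t(I)=\sum_{k\in I}\chi_k$ and $t_k=t([1,k])$. Since $t(I)=\operatorname{Cov}(S(I),S_n)$,
$$0\le t(I)-V(I)\le2L^2\le Cx^2/h,\qquad t_n=\sigma_n^2.\tag{7}$$
Except with probability $Ce^{-h}$, Brownian motion moves by at most $Cx$ on every subinterval of $[0,x^2e^{2h}]$ of length $Cx^2/h$. So it suffices to prove (b) with $t_k$ in place of $\sigma_k^2$.

By (6) and (7), at least half the sites of any interval of length $\lfloor x\rfloor$ are *good*, meaning that $\chi_k\le\ell:=Cx/h$. For a good site, $e_{k,k+\lfloor2\ell\rfloor}\le1/2$ if the second site is at most $n$. An interval of length $\lfloor x\rfloor$ contains $\alpha h$ disjoint stretches of this kind. This proves (a).

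**Step 2: Short intervals in a field.** Let $A\ge1$, $t(I)\le Ax^2$ and $\theta^2t(I)\le Ah$. Suppose that the field equals $\theta$ on $I$ and is arbitrary elsewhere; the end spins may also be prescribed. We claim that
$$|\mathbb ES(I)-\theta t(I)|\le C_Ax.\tag{8}$$
By subdividing $I$ and by symmetry, we may assume that $t(I)\le x^2$ and $\theta>0$. The left side is then at most
$$4L+R_I'(\theta)+\theta\,(t(I)-V(I)).$$
By Lemma 1(c) and (5), $R_I'(\theta)\le4A^{3/2}Kx$. The last term is at most $\theta L\sqrt{2t(I)}\le C\sqrt A\,x$. This proves (8).

Now let $J=(m,m']$ and $\theta$ satisfy the same two bounds. Apply the field $\theta$ on $J$, with or without prescribing $Y_m$ and $Y_{m'}$. On the clock $t$,
$$X_k=S((m,k])-\theta\,t((m,k])\quad\text{is }(C_Ax,5\sqrt h)\text{-Brownian}.\tag{9}$$

To see this we check the hypotheses of Lemma 3. By Lemma 1(a), in any field $\operatorname{Var}\sum g_k'Y_k\le\sum (g_k')^2\chi_k=\|g\|^2$. This is the Hessian bound.

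For (3), let $\|g\|\le20\sqrt h$, and let $g^s$ have the slopes of $g$ truncated to $[-s,s]$. The derivative of $\Psi(g^s)-\|g^s\|^2/2$ in $s$ is a sum over the maximal intervals $I$ on which $g'>s$ or $g'<-s$. Each term has modulus $|\mathbb ES(I)-(\theta\pm s)t(I)|$, in a field equal to $\theta\pm s$ on $I$. Since $s^2t(I)\le\|g\|^2$, (8) bounds each term by $C_Ax$. The number of terms, integrated over $s>0$, is at most $\|g\|_*$. This proves (3), and hence (9).

Let $A_0$ be a large constant, to be fixed in Step 4. If $t_n\le A_0x^2$, then (b) follows from (9) with $\theta=0$ and Lemma 2. Otherwise cut $(0,n]$ at good sites into *blocks* $J$ with $A_0x^2\le t(J)\le3A_0x^2$. Step 1 shows that this is possible.

**Step 3: A Gaussian component.** We show that short flights carry a fixed share of the variance of each block.

Cut the block into intervals $I$ with $t(I)\in[M,3M]\,x^2/h$. Choose the constant $M$ so that $V(I)\ge t(I)/2\ge16K^2x^2/h$. For $\theta=\sqrt{h/V(I)}\asymp h/x$, hypothesis (5) gives $\Lambda_I(\theta)\ge h/4$.

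Cut $I$ from left to right into maximal rigid intervals $[k_i,k_{i+1})$, of lengths $d_i$. Then $\sum d_i^2\le2V(I)$. Correlations between the $i$th and $j$th intervals are at most $2^{1-|i-j|}$. Bound the sum over the short intervals by Lemma 1(a), and the sum over the long ones by their total length:
$$\frac h4\le3\theta^2\sum_{d_i\le16/\theta}d_i^2+\theta\sum_{d_i>16/\theta}d_i\le3\theta^2\sum_{d_i\le16/\theta}d_i^2+\frac h8 .$$
So the short intervals have $\sum d_i^2\ge V(I)/24$.

Discard those with a neighbor longer than $320/\theta$, which costs at most $V(I)/100$. Discard also the first interval of $I$ and the last two, which costs $O(V(I)/h)$. Finally keep only the best residue class of $i$ modulo $3$. The retained intervals have $\sum d_i^2\ge V(I)/108$.

For a retained $i$, consider the event that $(k_{i-1},k_i]$ and $(k_{i+1},k_{i+2}]$ contain marks, while $(k_i,k_{i+1})$ does not. It has probability at least $1/8$. On this event, call the flight containing $k_i$ *eligible*. Its length lies between $d_i$ and $\eta:=Cx/h$, and it contains no endpoint of a block.

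Different retained intervals use disjoint sets of marks. Put $\alpha_0=1/4000$. By Chernoff's bound, the squared lengths of the eligible flights in $J$ add up to at least $\alpha_0t(J)$, except with probability $e^{-\alpha h^2}$. In the exceptional case call $J$ *bad*.

We now define a modified walk $\tilde S$.

- In a block that is not bad, select eligible flights from the left until their squared lengths add up to at least $\alpha_0t(J)$. Replace their signs by independent standard normal variables.
- In a bad block, select nothing, and add an independent $N(0,\alpha_0t(J))$ variable to the last step.

Let $\mathcal G$ be generated by the marks and the unselected signs. Given $\mathcal G$, apply (F1) to the selected flights. Since $\eta\asymp x/h$ and $t_n\le x^2e^{2h}$, this couples $S$ and $\tilde S$ within $Cx$, except with probability $Ce^{-h}$. It remains to approximate $\tilde S$.

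**Step 4: Densities of long increments.** Let $J=(m,m']$ be a union of consecutive blocks. Put
$$T=t(J),\qquad\tau=T/x^2\in[A_0,e^{2h}],\qquad\delta=x\,(\tau^{-1/2}+h^{-1}).$$
Condition on the boundary spins $Y_m$ and $Y_{m'}$. No spin is prescribed at $0$ or $n$, and the corresponding factors below are then omitted. We claim that the conditional density $\pi$ of $\tilde S(J)$ satisfies
$$|(\log\pi)'(y)+y/T|\le C\delta/T\qquad\text{for }|y|\le200\sqrt{hT}.\tag{10}$$
The constants in this step do not depend on $A_0$.

*The original walk.* Let $Z(z)$ be the conditional expectation of $e^{zS(J)}$. Choose $\alpha_1\le1$ so that $\theta_1:=\alpha_1\sqrt h/x\le1/(100L)$. Let $|z|\le400\sqrt{h/T}$, which is at most $\theta_1/2$ when $A_0$ is large. We show that
$$|(\log Z)'(z)-zT|\le C\delta .$$

If $V(I)\le x^2$, apply (5) at $\theta_1$ and use $\psi(u)\ge u^2/4$ on $[0,1]$. This gives $\sum\beta_j^2\le Cx^4h^{-3/2}$. Hence
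$$|\Lambda_I'(z)-zV(I)|\le C|z|^3x^4h^{-3/2}.$$

For adjacent intervals,
$$\Lambda_{I\cup I'}=\Lambda_I+\Lambda_{I'}+\log(1+\lambda\mu\mu').$$
Here $\lambda$ is the correlation across the junction, and $\mu,\mu'$ are the complex means of the two facing spins, as in Lemma 1(b). The last term is even, analytic and bounded on the disc of radius $\theta_1$. By Cauchy's estimates, its derivative differs from its linear part by $O(|z|^3x^4h^{-2})$. Building $J$ from $O(\tau)$ intervals, we obtain
$$|\Lambda_J'(z)-zV(J)|\le Cx\tau^{-1/2}.$$

The boundary conditions multiply $e^{\Lambda_J(z)}$ by a constant and by two analytic factors, each within $3/5$ of $1$. This follows from Lemma 1(b), because $e_{m,m'}\le1/2$. So $\log Z-\Lambda_J$ is bounded on the disc, and its second derivative is $O(x^2/h)$ on the disc of half the radius. Its derivative at $0$ is the conditional mean of $S(J)$. This has modulus at most $4\ell$, because the cut points are good. Together with (7), these bounds give the estimate for $(\log Z)'$.

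*The modified walk.* Given $\mathcal G$, the variable $\tilde S(J)$ is normal. Its mean is $\Xi=\mathbb E(S(J)\mid\mathcal G)$, and its variance $Q$ lies in $[\alpha_0T,2\alpha_0T]$. So its transform is $\tilde Z(z)=\mathbb Ee^{z\Xi+z^2Q/2}$.

If no block of $J$ is bad, expanding $\log\cosh$ gives
$$\mathbb E(e^{zS(J)}\mid\mathcal G)=e^{z\Xi+z^2Q/2}\big(1+O(1/\tau)\big),$$
because $|z|^4\eta^2T\le C/\tau$. Bad blocks contribute at most $e^{-\alpha h^2}$ to either transform. This follows from Cauchy–Schwarz, since the relevant second moments are at most $e^{Ch}$ by Jensen's inequality and Lemma 1(a).

Put $\theta=y/T$. We have $\tilde Z(\theta)\ge Z(\theta)\ge\alpha$, and for large $A_0$ the above gives $\tilde Z(\theta)\le2Z(\theta)$. Define
$$\phi(u)=e^{-iuy/\sqrt T}\,\tilde Z(\theta+iu/\sqrt T)/Z(\theta).$$
Since $1/\tau\le\delta/\sqrt T$, our estimates give
$$|\phi(u)-e^{-u^2/2}|\le C\delta T^{-1/2}e^{-\alpha u^2}$$
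for $|u|\le200\sqrt h$. The same bound holds for larger $|u|$, because $|\phi(u)|\le2e^{-\alpha_0u^2/2}$ and $\tau\le e^{2h}$. By Fourier inversion,
$$(\log\pi)'(y)+\theta=-\frac{i}{\sqrt T}\,\frac{\int u\,\phi(u)\,du}{\int\phi(u)\,du}.$$
For large $A_0$, the denominator has modulus at least $1$. This proves (10).

**Step 5: The dyadic construction.** Split the list of blocks into two halves as evenly as possible, and repeat down to single blocks. The resulting tree has depth at most $Ch$ and at most $2e^{2h}$ nodes. The $t$-lengths of siblings differ by a factor of at most $6$. Unconditionally, $\mathbb Ee^{\theta\tilde S(J)}\le e^{\theta^2T}$. So each node satisfies $|\tilde S(J)|\le10\sqrt{hT}$, except with probability $2e^{-25h}$.

Reveal $\tilde S$ from the root downwards. At a node, its increment $y$ and its boundary spins are known. Reveal the spin at the dividing point, and then the increment $v$ of the left child. By the Markov property, the conditional density of $v$ is proportional to $\pi_1(v)\pi_2(y-v)$, where the indices refer to the two children.

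Let $|y|\le10\sqrt{hT}$. By (10), on the interval $|v-yT_1/T|\le20\sqrt{hT}$ this density is proportional to the $N(yT_1/T,T_1T_2/T)$ density times $e^{r(v)}$, with $|r'|\le C\delta/T$. Extend $r$ to $\mathbb R$ with the same Lipschitz constant.

By monotonicity of likelihood ratios, the extended law lies stochastically between the translates of the normal law by $\pm C\delta$. So its quantile coupling with the normal law has error at most $C\delta$. Its total variation distance from the true law is at most the sum of their masses outside the interval.

We thus obtain a standard normal $\xi$, independent of everything revealed earlier, such that
$$\big|v-yT_1/T-\xi\sqrt{T_1T_2/T}\big|\le C\delta,$$
except with unconditional probability $Ce^{-25h}$. The root is treated in the same way.

These normal variables define $B$ at the block endpoints by successive bridge interpolation. The error at a new point exceeds the larger error at its two neighbors by at most $C\delta$. Along any branch $\sum\delta\le Cx$, since $\tau$ changes geometrically and the depth is at most $Ch$. So the error at all block endpoints is at most $Cx$, except with probability $Ce^{-h}$.

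**Step 6: Inside a block.** Fix a block $J$, its boundary spins, and its increment $y$, where $|y|\le10\sqrt{hT}$. Put $\theta=y/T$. Measure space in units of $x$ and time in units of $x^2$, so that $T\asymp1$. Consider three laws on paths:

- $\mu_1$, the law of $S-\theta t$ tilted by $e^{\theta S(J)}$;
- $\mu_2$, the law of $\tilde X=\tilde S-\theta t$ tilted by $e^{\theta\tilde S(J)}$;
- $\mu_3$, the law $\mu_2$ conditioned on $\tilde X(T)=0$.

The conditional law that we must couple with a Brownian bridge is $\mu_3$. By (9), $\mu_1$ is $(C,5\sqrt h)$-Brownian.

*From $\mu_1$ to $\mu_2$.* By Step 4, the block is bad with probability at most $e^{-\alpha h^2}$ under either tilt. Off this event, the two laws on $\mathcal G$ have a density ratio bounded above and below.

Given $\mathcal G$, the selected flights are independent. Under the first tilt, a flight of length $d$ has mean $d\tanh\theta d$ and variance $d^2(1-\tanh^2\theta d)$. Under the second, it is $N(\theta d^2,d^2)$. In total, the means differ by at most $|\theta|^3\eta^2Q\le C$, and the variances by at most $\theta^2\eta^2Q\le C/h$. Apply (F1), and supply the missing variance by independent normal variables. This gives
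$$\mu_1(A)\le C\mu_2(A^C)+e^{-20h}$$
for all $A$, and the same with the indices exchanged. By Remark 1, $\mu_2$ is $(C,4\sqrt h)$-Brownian.

*From $\mu_2$ to $\mu_3$.* Given $\mathcal G$, Gaussian regression gives
$$\tilde X=X^\flat+(a+\zeta)\,\omega .$$
Here $X^\flat$ is pinned, and $\zeta\sim N(0,Q)$ is conditionally independent of it. The number $a$ and the path $\omega$ are $\mathcal G$-measurable, with $0\le\omega\le1=\omega(T)$. If $\varphi_Q$ is the density of $\zeta$, then
$$\mu_3(A)=\frac{\mathbb E[\varphi_Q(a);\,X^\flat\in A]}{\mathbb E\varphi_Q(a)} .$$
The denominator is of order $1$, because $Q\asymp1$ and $a+\zeta$ is tight by (U).

For every $a$ we have $\mathbb P(|a+\zeta|<1\mid\mathcal G)\ge\alpha\varphi_Q(a)$. So $\mu_3(A)\le C\mu_2(A^1)$. This yields (U) for $\mu_3$: the path supplied by $\mu_2$ has $|f(T)|\le C$, and subtracting its chord pins it without increasing its norm.

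For (L), let $f$ be pinned with $\|f\|\le\rho$. The event $\|\tilde X-f\|_\infty<C$ has $\mu_2$-probability at least $e^{-\rho^2/2}$. On it, $|a+\zeta|<C$ and $\|X^\flat-f\|_\infty<2C$. At least half of this probability remains if we also require $|a|\le C'\rho$, by the tail bound for $\zeta$. For such $a$,
$$\mathbb P(|a+\zeta|<C\mid\mathcal G)\le e^{C''\rho}\varphi_Q(a).$$
Hence $\mu_3(\{f\}^{2C})\ge\alpha e^{-\rho^2/2-C''\rho}$.

By Remark 1, $\mu_3$ is $(C,3\sqrt h)$-Brownian on pinned paths. The same argument, with $\mathcal G$ trivial, applies to the Brownian bridge. Lemma 2 couples the two within $C$, except with probability $e^{-4h}$.

Do this conditionally independently in each of the at most $e^{2h}$ blocks, using an arbitrary coupling when $|y|>10\sqrt{hT}$. The bridges are independent of each other and of the variables from Step 5. They complete the construction of $B$, and the proposition is proved. ∎

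### 5.4. Proof of Theorem 1

The implication (i)⇒(ii) is trivial. For the next one we need a comparison lemma.

**Lemma 4.** *Let the events $A_j$ be independent, with $\sum\mathbb P(A_j)=\infty$. If $A_j\cap E\subset A_j'$ for all large $j$, then $\limsup\mathbb P(A_j')/\mathbb P(A_j)\ge\mathbb P(E)$.*

*Proof.* The ratio $\sum_{j\le N}1_{A_j}/\sum_{j\le N}\mathbb P(A_j)$ tends to $1$ in $L^2$. Integrate it over $E$. ∎

**(ii)⇒(iii).** Let $|S_n-B(\sigma_n^2)|\le C_0x_n$ for all $n$, on an event $E$ of positive probability. Take $K\ge\max(1,4C_0)$. For a window $I=(m,n]$ put $a=Kx_n$, and let $\theta$ and $h=\theta^2V(I)$ be as in the definition of $h(I,a)$.

Since $\Lambda_I\ge0$, we have $\theta V(I)\ge2a$. Using $V(I)\le x_n^2$, we get $\sqrt h\ge2K$ and $\theta a\ge K\sqrt h$. Let
$$A=\{B(\sigma_n^2)-B(\sigma_m^2)\ge\theta V(I)\},\qquad A'=\{S(I)\ge\theta V(I)-a/2\}.$$
Then $A\cap E\subset A'$.

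Correlations are non-negative, so $\sigma_n^2-\sigma_m^2\ge V(I)$. Hence $\mathbb P(A)\ge e^{-h/2}/(5\sqrt h)$. Markov's inequality gives $\mathbb P(A')\le e^{-h/2-\theta a/2}$. For large $K$, the ratio $\mathbb P(A')/\mathbb P(A)$ is therefore at most $\mathbb P(E)/2$ for every window.

Disjoint windows give independent events $A$. By Lemma 4 their probabilities are summable, and (iii) follows.

**(iii)⇒(i).** For an interval $P$, let $\varepsilon(P)$ be the largest value of the sum in (iii) over disjoint windows contained in $P$. It is monotone in $P$, and it is summable over any disjoint family of intervals.

*Step 1: Pieces.* An *epoch* is a set $\{n:X\le x_n<2X\}$, where $X$ is a power of $2$. Cut each epoch from left to right into maximal *pieces* $P$ with $V(P)\varepsilon(P)^2\le X^2$; single sites satisfy this inequality. Group the pieces of each epoch into consecutive *pairs*, with at most one left over. By maximality, each pair $G$ satisfies
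$$V(G)\,\varepsilon(G)^2>X^2 .$$

List all the pieces as $P_j=(m_{j-1},m_j]$, with scales $X_j$. Put $h_j=\max(1,-\log\varepsilon(P_j))$, so that $\sum e^{-h_j}<\infty$. For large $j$, Proposition 1 applies to the walk on $P_j$, with $x=X_j$, $h=h_j$ and constant $2K$.

*Step 2: Joining the pieces.* Take these couplings independently, and arbitrary ones on the finitely many other pieces. To obtain $S$, remove the mark at the first site $k$ of each piece with probability $\lambda_k$. In that case, give the first flight of the piece the sign of the preceding step. By Proposition 1(a), this changes the path on $P_j$ by at most $CX_j$, except with probability $e^{-h_j}$.

The clock also needs a correction. For $m=m_{j-1}$ and $k\in P_j$,
$$\sigma_k^2-\sigma_m^2=V((m,k])+2b_m\sum_{m<i\le k}e_{m,i}.$$
Add an independent Brownian motion run on the last term.

To bound that term, note that a late pair has length greater than $X/\varepsilon(G)$. By Proposition 1(a), the correlation across it is at most $1/2$. Any three consecutive pieces contain a pair or a change of epoch. Therefore
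$$b_m\le C\sum_{i<j}e_{m_i,m}X_ih_i^{-1/2}\le CX_j\sum_{i<j}2^{-(j-i)/3}h_i^{-1/2}.$$
So the added variance is at most $CX_j^2\max_{i\le j}(h_i+j-i)^{-1}$. The added motion exceeds $C'X_j$ with probability at most $2\sum_{i\le j}e^{-h_i-(j-i)}$, which is summable in $j$.

Concatenating, we get a Brownian motion $B$. Almost surely, for large $j$, the error accumulated within $P_j$ stays below $C_1X_j$. The part of $B$ belonging to $P_j$ is independent of everything built on earlier pieces.

*Step 3: Removing the accumulated error.* Let $G$ be a pair that is not the first of its epoch. On its time interval, add a constant drift to $B$. Choose the integral of the drift to equal the error accumulated over the preceding pair, truncated to $[-2C_1X,2C_1X]$. Call the resulting process $B'$.

Within a late epoch the errors now cancel, apart from those of the current and the preceding group. The scales $X$ grow geometrically, so $S_n-B'(\sigma_n^2)=O(x_n)$ almost surely.

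The drift is adapted, and the integral of its square is at most
$$\sum_G4C_1^2X^2/V(G)\le4C_1^2\sum_G\varepsilon(G)^2<\infty .$$
By Girsanov's theorem, the law of $B'$ is absolutely continuous with respect to Wiener measure. Apply (F5) to the increment paths over unit time intervals. It gives a Brownian motion whose difference from $B'$ is eventually constant. This proves (i). ∎

### 5.5. Proof of Corollary 1

Since $0\le\Lambda_I(\theta)\le\theta|I|$,
$$4a^2/V(I)\le h(I,a)\le4(a+|I|)^2/V(I).\tag{11}$$
By monotonicity and doubling, the series condition is equivalent to
$$\sum_i\frac{2^i}{x_{2^i}}\exp(-Kp_{2^i}x_{2^i})<\infty\quad\text{for some }K.\tag{12}$$

Suppose that (12) holds. Then $p_nx_n\to\infty$. For a window ending at $n$, Lemma 1 applies with $L=1/p_n$. Since $\psi(u)\le u^{3/2}$, it gives $R_I(\theta)\le50\theta^3V(I)/p_n$. So $h=h(I,a)\ge ap_n/50$. Also $V(I)\le|I|/p_n$, and (11) yields
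$$e^{-h}\le h^{-1}e^{-h/2}\le\frac{|I|}{4a^2p_n}\,e^{-ap_n/100}.$$
Disjoint windows ending in $(2^{i-1},2^i]$ have total length at most $2^i$. So (iii) holds with a large constant.

Conversely, $(2^i,2^{i+1}]$ contains at least $\alpha2^i/x_{2^i}$ disjoint windows of length $d=\lfloor\min(x_{2^i},2^i)\rfloor$. Each has $V(I)\ge\alpha d\min(d,1/p_{2^i})$. By (11), $h(I,Kx_I)\le C(1+p_{2^i}x_{2^i})$. So (iii) implies (12). ∎

### 5.6. Proof of Theorem 2

Let $T_1<T_2<\dots$ be the Poisson points in $(1,\infty)$. We round them so that the rounding errors cancel. Put $U_0=0$ and
$$\tau_i=\lfloor T_i-U_{i-1}\rfloor,\qquad U_i=T_i-U_{i-1}-\tau_i\in[0,1).$$
Then
$$\sum_{i\le j}(-1)^i(T_i-\tau_i)=(-1)^jU_j.\tag{13}$$

Condition on $T_1,\dots,T_i$, and let $m=\tau_i$ be large. For $k\ge m+2$, the probability that $\tau_{i+1}=k$ is $cm^ck^{-c-1}(1+O(1/m))$, uniformly in $k$. The walk's next turning time after $m$ equals $k$ with probability $p_{k+1}\prod_{j=m+2}^kq_j$, which has the same asymptotics. Both laws give mass $O(1/m)$ to the remaining values. So their total variation distance is $O(1/T_i)$.

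We have $\mathbb E(1/T_{j+1}\mid T_j)=c/((c+1)T_j)$. Successive maximal couplings therefore match all of $(\tau_j)_{j>i}$ with the walk's turning times after $m$, except with conditional probability $C/T_i$.

Let $i\to\infty$. Every tail event that is null for the walk's turning indicators is then null for the indicators of $\{\tau_j\}$. By (F5), we may couple the two sets so that they eventually coincide.

Choose the sign of the zigzag process so that the directions agree between late turns. This sign is $Y_1$ times a function of the turning times, so it is fair and independent of them. By Borel–Cantelli, $T_{i+1}-T_i>2$ for large $i$. From then on, $S-X$ changes only on the disjoint intervals $[\tau_i,T_i]$, by the amounts $2(T_i-\tau_i)$ with alternating signs. By (13) it is bounded. ∎

### 5.7. Proof of Theorem 3

Now let $p_n\in[0,1]$ be arbitrary, and put $r_k=1-\lambda_k^2$. We use a time-reversed form of the martingale decomposition of [EVW]. By (2),
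$$S_n=b_nY_n+N_n,\qquad N_n=\sum_{k=2}^nb_{k-1}Y_k(w_k-\lambda_k).$$
The terms are orthogonal. So $\sigma_n^2=b_n^2+u_n$, where $u_n=\sum_{k=2}^nr_kb_{k-1}^2$ is non-decreasing.

**Lemma 5.** *Let $\eta$ be normal, with $|\mathbb E\eta|\le1/400$ and $|\mathbb E\eta^2-1|\le1/400$. It can be coupled with a variable $\kappa\in\{-1,0,1\}$ so that*
$$\mathbb E(\eta\mid\kappa)=\kappa/10,\qquad\operatorname{Var}(\eta\mid\kappa)=199/200,$$
*and the conditional density of $\eta$ is at most twice its density.*

*Proof.* Write $\eta=m+sZ$. Choose the law of $\kappa$ with $\mathbb E\kappa=10m$ and $\mathbb E\kappa^2=\frac12+100(\mathbb E\eta^2-1)$. Put
$$A=(\kappa/10-m)/s,\qquad A'=A^2+199/(200s^2)-1 .$$
Both have mean zero. Given $\kappa$, let $Z$ have the following density with respect to $N(0,1)$:
$$1+A\sqrt e\,\sin z+A'(1-\sqrt e\,\cos z).$$
This function lies in $[0,2]$ and gives $Z$ the moments $A$ and $1+A'$. Averaged over $\kappa$, it equals $1$. ∎

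**Proposition 2.** *Let $w_1,\dots,w_n$ be independent signs with means $\lambda_k$. Put $y_0=1$ and $y_k=w_1\cdots w_k$. For real weights $|a_k|\le L$, let*
$$M_k=\sum_{i\le k}a_iy_{i-1}(w_i-\lambda_i),\qquad v_k=\sum_{i\le k}r_ia_i^2 .$$
*There is a coupling such that, with absolute constants and for all $x>0$,*
$$\mathbb P\big(\max_k|M_k-B(v_k)|>x\big)\le C(1+v_n/L^2)e^{-\alpha x/L}.$$

*Proof.* Take $L=1$, and fix a large absolute constant $H$. Cut the indices into blocks with $v$-increments $T_j\in[H^2,H^2+1]$, and a final remainder with a smaller increment. For the $j$th block $(m,m']$, put
$$s_j=y_my_{m'},\qquad\zeta_j=y_m(M_{m'}-M_m)/\sqrt{T_j}.$$
These pairs are independent, with $\mathbb E\zeta_j=0$ and $\mathbb E\zeta_j^2=1$. The block increment of $M$ is $z_j\sqrt{T_j}\zeta_j$, where $z_j=s_1\cdots s_{j-1}$.

Expanding the products gives $|\mathbb Es_j|\le e^{-H^2/2}$ and
$$|\mathbb E\zeta_js_j|=T_j^{-1/2}\Big|\sum_ka_kr_k\lambda_{k+1}\cdots\lambda_{m'}\Big|\le\frac2H,\qquad\mathbb E\zeta_j^2s_j=-\mathbb Es_j .$$
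The inequality uses $r_k\le2(1-|\lambda_k|)$ and telescoping. In the last identity, each off-diagonal term contains an independent centered factor and vanishes. The diagonal terms use $\mathbb E[w_k(w_k-\lambda_k)^2]=-\lambda_kr_k$.

For large $H$, the first two moments of $\zeta_j$ given $s_j$ are therefore within $1/400$ of $0$ and $1$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives $\mathbb Ee^{\pm\zeta_j}\le e$. So the conditional exponential moments are bounded too.

We apply (F1) three times. Each time, the error has the tail required in the statement.

1. Given $(s_j)$, replace the $\zeta_j$ by conditionally independent normal variables $\eta_j$ with the same conditional moments. The pairs $(s_j,\eta_j)$ are independent. Independently for each $j$, attach $\kappa_j$ by Lemma 5, applied given $s_j$.

2. Given $(s_j,\kappa_j)_j$, the variables $z_j\sqrt{T_j}(\eta_j-\kappa_j/10)$ are independent and centered. Their variances $199T_j/200$ are deterministic. Replace them by normal variables, which are then independent of $(s_j,\kappa_j)_j$.

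3. Since $\mathbb E\eta_j=0$ and $\mathbb E\eta_j^2=1$, each $\kappa_j$ is symmetric with variance $1/2$. The sign $z_j$ depends only on earlier blocks, so the $z_j\kappa_j$ are independent. Using fresh randomness, replace $z_j\sqrt{T_j}\kappa_j/10$ by normal variables of variance $T_j/200$.

The last two normal sequences are independent. Their sum gives the increments of $B$ over the blocks. By Doob's inequality, the oscillations of $M$ and $B$ within a block, or within the remainder, have uniformly exponential tails. A union bound finishes the proof. ∎

*Upper bounds in (a) and (b).* For $m<n$, the process $Y_n(N_n-N_{n-k})$, $0\le k\le n-m$, has the form in Proposition 2. Its signs are $w_n,\dots,w_{m+1}$ and its weights are $b_{n-1},\dots,b_m$. Reverse the resulting Brownian motion and multiply it by $Y_n$. This approximates $N$ on $[m,n]$ with the clock $u$.

Taking $m=1$ gives the bound in (a). Indeed, $|S_k-N_k|\le L_n$, and replacing $u_k$ by $\sigma_k^2$ shifts time by at most $L_n^2$.

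For (b), let $x_n$ be the stated rate, and use this construction on each epoch. The resulting Brownian piece is independent of $Y_n$ and of the later $w_k$. Hence the pieces are independent and can be concatenated. On an epoch ending at $n$, the error exceeds $Cx_n$ with probability at most $C/\max_{k\le n}\sigma_k^2\le C'/x_n$. Borel–Cantelli and a geometric summation give (1).

*Lower bounds.* Choose $k\le n$ with $|b_k|=L_n$. In the sum $b_k=\sum_{i\le k}e_{i,k}$, group the indices into the intervals on which $2^{-j-1}<|e_{i,k}|\le2^{-j}$. By Abel summation, one of them has a subinterval $I=[m,m']$ with
$$d:=\Big|\sum_{i\in I}\operatorname{sgn}e_{i,k}\Big|\ge L_n/2 .$$
With probability at least $|e_{m,m'}|\ge1/2$, each of $w_{m+1},\dots,w_{m'}$ takes its more likely value. Then $|S(I)|=d$.

A centered normal density is at most $1/(|y|\sqrt{2\pi e})$ at $y$. So $G_{m'}-G_{m-1}$, with $G_0=0$, is within $d/5$ of $\pm d$ with probability less than $1/4$. This proves the lower bound in (a), and the one in (b) follows.

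*Part (c).* By (2), and since $|\sigma_n-\sigma_{n-1}|\le1$, the condition says that $\sigma_n\to\infty$ and $b_n=o(\sigma_n)$. Then $u_n\sim\sigma_n^2$, and monotonicity of $u_n$ gives $L_n=o(\sigma_n)$. The invariance principle follows from (a) and the uniform continuity of Brownian paths.

Conversely, suppose that it holds with times $t_n$. Skorokhod's representation and the lower bound in (a) give $L_n=o(\sqrt{t_n})$. Fatou's lemma gives $\liminf\sigma_n^2/t_n\ge1$. So $\sigma_n\to\infty$ and $b_n=o(\sigma_n)$. ∎

### 5.8. Proof of Theorem 4

*Part (a).* For large $A$ and $n$, the map $b\mapsto1+\lambda_nb$ preserves $[1-A,A]$. So $L_n$ is bounded, and the first two assertions follow from Theorem 3. By (2),
$$b_n+b_{n-1}=1+2q_nb_{n-1},\qquad\sigma_n^2-\sigma_{n-2}^2=4q_nb_{n-1}.\tag{14}$$
Thus $\sigma_n$ is bounded if $\sum q_{2k}$ or $\sum q_{2k+1}$ converges.

Conversely, let $\sigma_n$ be bounded and $p_n\ge1/2$ for large $n$. Changing finitely many $p_n$ changes $\sigma_n$ by a bounded amount. So we may assume that $p_n\ge1/2$ for all $n$, which gives $b_n\in[0,1]$. By (14), $\sum q_nb_{n-1}<\infty$, and hence $\sum|b_{n+1}-b_{n-1}|<\infty$. Therefore $b_{2k}$ and $b_{2k+1}$ converge, to limits adding up to $1$. One limit is positive, and the corresponding series of $q$'s converges.

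*Part (b).* Since $\sigma_n^2-u_n$ is bounded, $B(\sigma_n^2)-B(u_n)=O(\sqrt{\log\sigma_n})$ almost surely. So we may use the clock $u_n$.

In case 3, $|b_k|+|b_{k-1}|\ge1$ gives $u_{n+m}-u_n\ge\alpha m$ for large $n$ and $m\ge2$. Take consecutive intervals of lengths $m_i=\lceil\delta\log i\rceil$. The corresponding Brownian increments exceed $2m_i$ with probability at least $\alpha e^{-Cm_i}$. For small $\delta$ this happens infinitely often, while the walk moves by at most $m_i$. So the error is not $o(\log\sigma_n)$.

In case 1, there is a parity class $\mathcal P$ with $q_k\le Cq_{k-1}$ for large $k\in\mathcal P$. Call $k$ a *stay* if $w_k=1$. Fix a small $\delta$. Cut the large integers into cells $(m,m']$ with $m,m'\in\mathcal P$, in each of which $\sum_{k\in\mathcal P}q_k\in[\delta,2\delta]$. Group the cells into consecutive intervals $I_i$, $i\ge2$, where $I_i$ has $2m_i$ cells and
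$$m_i=\Big\lceil\frac{\log i}{3\log(1/\delta)}\Big\rceil .$$

The increment $S(I_i)$ is the sum of $2Y_k$ over the stays $k\in\mathcal P\cap I_i$. Two consecutive terms have the same sign exactly when the number of stays between them, all outside $\mathcal P$, is odd.

Require that the cells contain alternately no stay and exactly one stay in $\mathcal P$. This has probability at least $(\delta(1-4\delta))^{m_i}$. Given these stays, each gap between them contains a full cell. So, independently, each gap has an odd number of other stays with probability at least $(1-e^{-2\delta/C})/2$. For small $\delta$ it follows that
$$\mathbb P(|S(I_i)|\ge2m_i)\ge\delta^{3m_i}\ge\delta^3/i .$$
These events are independent.

By (14), the corresponding Brownian increment $G_i$ has variance at most $C\delta m_i+C$. Hence $\mathbb P(|G_i|\ge m_i)\le\delta^{4m_i}$ for small $\delta$ and large $i$. Also $\log\sigma_n=O(m_i)$ on $I_i$. An almost sure error $o(\log\sigma_n)$ would now contradict Lemma 4. ∎

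## 6. Appendix

We used the following published results.

**(F1)** ([Sa]; see [Za, Theorem 1].) Let $X_1,\dots,X_N$ be independent and centered, with $\mathbb E|X_j|^3e^{|X_j|/\tau}\le\tau\mathbb EX_j^2$. They can be coupled with independent centered normal variables $G_j$ of the same variances so that
$$\mathbb E\exp\Big(\frac\alpha\tau\max_k\Big|\sum_{j\le k}(X_j-G_j)\Big|\Big)\le1+\frac1\tau\Big(\sum_j\mathbb EX_j^2\Big)^{1/2},$$
where $\alpha$ is absolute. The hypothesis holds with $\tau=2\eta$ if $|X_j|\le\eta$. It holds with $\tau=\tau(A)$ if $\mathbb EX_j^2\ge1/A$ and $\mathbb Ee^{|X_j|/A}\le A$.

**(F2)** ([LY].) The Laplace transform of the total spin of a finite ferromagnetic Ising model in zero field has only purely imaginary zeros. This applies to $S(I)$ when $p_k\le1/2$, with $p_k=0$ as a limiting case.

**(F3)** ([St].) If two laws on a Polish space satisfy $\mu(A)\le\nu(A^r)+\varepsilon$ for all closed $A$, then they have a coupling in which the distance exceeds $r$ with probability at most $\varepsilon$.

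**(F4)** ([BS]; see also [KL].) For $\rho\ge1$, the set $\{f:f(0)=0,\ \int_0^T(f')^2\le\rho^2\}$ is covered by $e^{C\rho}$ supremum-norm balls of radius $\sqrt T$ with centers in the set, where $C$ is absolute.

**(F5)** ([Go].) Two laws of sequences in a Polish space that agree on the tail $\sigma$-field have a coupling in which the sequences almost surely eventually coincide. By Kolmogorov's zero–one law, this applies if one law is a product measure and its null tail events are null for the other.
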